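\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bridge distance of plats without train tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and Moriah proved that a $2m$-plat with $m\geq 3$, with $n-1$ rows of twist boxes and at least three crossings in every box, has a bridge sphere of distance $\lceil n/(2(m-2))\rceil$. We give a short, self-contained proof. A loop in the bridge sphere is recorded by the word in which it crosses the projection sphere, and the train tracks of the original argument are replaced by one lemma about cancellation in such words.
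\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot or link drawn as a $2m$-plat of height $n\geq 1$. Thus the diagram has $n-1$ rows of twist boxes, with $m-1$ boxes in each odd row and $m$ boxes in each even row. The $j$-th box of row $i$ contains $a_{i,j}\in\mathbb Z$ half twists. A horizontal sphere through the plat is a bridge sphere $\Sigma$ for $K$, and we write $d(\Sigma)$ for its distance.

\begin{definition}
The plat is \emph{highly twisted} if every coefficient satisfies $|a_{i,j}|\geq 3$. The signs are arbitrary.
\end{definition}

We give a new proof of the following theorem.

\begin{theorem}[Johnson--Moriah \cite{JM}]\label{main}
For $m\geq 3$, the bridge sphere $\Sigma$ of a highly twisted $2m$-plat of height $n$ satisfies $d(\Sigma)=\lceil n/(2(m-2))\rceil$.
\end{theorem}

The theorem allows the exact distance to be read from a diagram. Together with work of Tomova \cite{Tomova}, it shows that a knot with such a diagram has a unique minimal bridge sphere when $n>4m(m-2)$. It has also been applied to thin position \cite{BZ} and to quantum computation \cite{Samperton}.

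The only earlier proof we know is that of \cite{JM}. In the spirit of Lustig--Moriah \cite{LM}, it builds a train track for each row, depending on the signs in that row, and studies loops which are carried by, almost carried by, or transverse to these tracks. We keep two ideas from \cite{JM}. One is the path that gives the upper bound. The other is the plan for the lower bound: twisting spreads sideways from row to row until it constrains every disjoint loop.

What spreads in our proof is the presence of two arcs of the loop, one in front of the projection sphere and one behind it, which run alongside the segment between two adjacent punctures. This property does not involve the signs, and its behavior under a row of twists is a short computation with words (Lemma~\ref{row}). Arcs in the two hemispheres were used earlier by Takao \cite{Takao} in a criterion for distance at least two. Our treatment of compressing disks is the classical wave argument, which also appears in \cite{BTY} and \cite{JM}.

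Sections~\ref{distance} and~\ref{plats} contain the definitions and Section~\ref{upper} the upper bound. Sections~\ref{words}--\ref{disks} prove the lower bound for every path of positive length. It remains to exclude distance zero, a separate issue for short plats; the arXiv version of \cite{JM} sets aside the range $n<2(m-2)$ in its Remark~4.3. We do this in Section~\ref{split} by showing that $K$ is not split. Lazarovich, Moriah and Pinsky \cite{LMP} prove much stronger results of this kind. Our argument is a simple case of their Euler characteristic method, combined with moves due to Menasco \cite{Menasco}. No result of the papers cited here is assumed.

\section{Bridge distance}\label{distance}

A \emph{bridge sphere} $\Sigma$ for $K$ cuts $S^3$ into balls $V$ and $W$, each meeting $K$ in a family of boundary parallel arcs. We regard the points of $K\cap\Sigma$ as punctures. By a \emph{loop} we mean a simple closed curve in $\Sigma\ssm K$ with at least two punctures on each side, taken up to isotopy. A loop \emph{bounds below} if it bounds a disk in $V\ssm K$, and \emph{bounds above} if it bounds a disk in $W\ssm K$.

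\begin{definition}
A \emph{path of length $d$} is a sequence of loops $\gamma_0,\dots,\gamma_d$ such that $\gamma_0$ bounds below, $\gamma_d$ bounds above, and consecutive loops have disjoint representatives. The \emph{distance} $d(\Sigma)$ is the least length of a path.
\end{definition}

\section{Plats}\label{plats}

Fix $m\geq 3$ and put $q=2(m-2)$. Place points $p_1,\dots,p_{2m}$ in order on the equator of $S^2$. They cut it into \emph{edges} $e_k$, where $e_k$ runs from $p_k$ to $p_{k+1}$ and indices are taken modulo $2m$. In the usual picture of a plat, $e_0=e_{2m}$ is the edge that passes around the outside. Let $N_k$ be a thin disk neighborhood of $e_k$.

Write $S^3=V\cup(S^2\times[1,n])\cup W$ and call $S^2\times\{i\}$ \emph{level $i$}. The equator sweeps out an annulus, which we cap with a disk in each ball to obtain the \emph{projection sphere} $\Pi$. At level $i$, the edge $e_k$ is \emph{lower} if $k\equiv i \pmod 2$, and \emph{upper} otherwise. For $i<n$, the upper edges other than $e_0$ are called \emph{twisted}.

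Row $i$ has one \emph{box} $N_k\times[i+\frac14,i+\frac34]$ for each twisted edge $e_k$ of level $i$, and in this box two strands of $K$ make the prescribed number of half twists. Outside the boxes $K$ lies in $\Pi$. There it consists of vertical segments, a bridge in $V$ parallel to each lower edge of level $1$, and a bridge in $W$ parallel to each upper edge of level $n$. This describes the plats of \cite{JM} for both parities of $n$. From now on the plat is highly twisted.

Let $\Sigma$ be level $1$. Sliding along the strands, we can view a loop in $\Sigma$ at every level. Its picture at level $i+1$ is obtained from its picture at level $i$ by performing the half twists of row $i$, which are supported in the disjoint disks $N_k$ around the twisted edges.

\section{Upper bound}\label{upper}

\begin{lemma}\label{upper bound}
We have $d(\Sigma)\leq\lceil n/q\rceil$.
\end{lemma}

\begin{proof}
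Since $e_0$ is never twisted, the loop which is $\partial N_1$ at level $i$ lies, at level $i+s$, in a disk neighborhood of $e_1\cup\dots\cup e_{s+1}$ for $s\leq q$. At that level it therefore misses $\partial N_{2m-1}$, and it also misses $\partial N_{2m-2}$ if $s<q$. The same holds with left and right exchanged.

Put $d=\lceil n/q\rceil$. For $0\leq r<d$, let $\gamma_r$ be the loop which at level $1+rq$ is $\partial N_1$ if $r$ is even and $\partial N_{2m-1}$ if $r$ is odd. Then $\gamma_0$ bounds below and consecutive loops are disjoint. Level $n$ is fewer than $q$ rows above level $1+(d-1)q$, so at level $n$ the loop $\gamma_{d-1}$ misses $\partial N_k$ for two consecutive values of $k$. One of these two loops bounds above, and we take it as $\gamma_d$.
\end{proof}

\section{Chords and words}\label{words}

Fix a level. The equator cuts a loop transverse to it into \emph{chords}, which lie alternately in the two hemispheres. A chord from $e_k$ to $e_l$ is called a chord $[k,l]$. We remove all chords $[k,k]$ by repeatedly pushing an outermost one across its edge, and we always assume this has been done. Two disjoint loops can be treated simultaneously, so they stay disjoint. A chord $[k,l]$ is \emph{short} if $l=k\pm1$, and \emph{long} otherwise. In particular, a chord between edges of equal parity is long.

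The \emph{word} of a loop is the periodic sequence of indices of the edges it crosses, read in either direction. We also keep track of the hemisphere between each two letters. The word is then a closed path without backtracking in the graph dual to the edges, and the punctured sphere deformation retracts to this graph. Hence the word depends only on the isotopy class. It can be computed from any transverse representative by \emph{reducing}, that is, by repeatedly cancelling two equal adjacent letters.

\begin{lemma}\label{chords}
Let $\gamma$ be a loop.
\begin{enumerate}
\item There is no $k$ for which $\gamma$ has a chord $[k,k+1]$ in both hemispheres. In particular its word has no subword $k\,(k\pm1)\,k$.
\item Suppose $\gamma$ has a chord $[k-1,k+1]$ in a hemisphere $H$. Then every chord in $H$ which ends on $e_k$, and belongs to $\gamma$ or to a loop disjoint from $\gamma$, is short.
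\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each hemisphere, the innermost chord $[k,k+1]$ would join the points of $\gamma\cap e_k$ and $\gamma\cap e_{k+1}$ nearest to $p_{k+1}$. These two chords would close up to a curve around a single puncture.

(2) A long chord ending on $e_k$ would cross the chord $[k-1,k+1]$.
\end{proof}

\begin{definition}
A loop \emph{encircles} $e_k$ if it has a chord $[k-1,k+1]$ in both hemispheres.
\end{definition}

\section{Twisting and encircling}\label{twisting}

Let $e_k$ be a twisted edge whose box has $a$ half twists. We may assume that a loop meets $N_k$ only in small arcs crossing $e_k$. After the twisting, each half of such an arc spirals out from $e_k$ and makes $|a|$ crossings, alternately with $e_{k-1}$ and $e_{k+1}$. This gives the following rule.

\medskip
\noindent\textbf{Twisting rule.} \emph{On each side of every occurrence of a twisted letter $k$, insert an alternating word of length $|a|$ in the letters $k-1$ and $k+1$. Read outward from $k$, the inserted word depends only on the side of $e_k$, and the two sides receive the two different alternating words. Then reduce.}
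\medskip

For example, $\partial N_1$ has the word $0\,2$ at level $1$. Three half twists along $e_2$ turn this into $0\;131\;2\;313$, so the loop encircles $e_2$ at level $2$. The next lemma says that this is what usually happens. The only obstruction is a loop that turns straight back past $e_k$.

\begin{definition}
Let $k$ be twisted. A subword $k\,x\,y$ is a \emph{hook} if, for some $\eps=\pm1$, we have $x=k+\eps$ and either
\begin{enumerate}
\item[(a)] $y=k-\eps$, or
\item[(b)] $k-2\eps$ is twisted and $y\in\{k-2\eps,\,k-3\eps\}$.
\end{enumerate}
Note that a subword which begins with a long chord is never a hook.
\end{definition}

\begin{lemma}\label{row}
Let $e_k$ be twisted at level $i$. Suppose that, for each hemisphere $H$, the loop $\gamma$ has at level $i$ a subword $k\,x\,y$ which leaves $e_k$ into $H$ and is not a hook. Then $\gamma$ encircles $e_k$ at level $i+1$.
\end{lemma}

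\begin{proof}
The upper letters divide the word at level $i$ into segments $h\,w\,l$, where $h$ and $l$ are upper and $w$ is a possibly empty word in lower letters. The twisting rule replaces $w$ by $uwv$, where $u$ and $v$ are the words inserted at $h$ and $l$ (empty at an untwisted letter).

We first check that no upper letter cancels. Suppose $h=l$ and $uwv$ reduces to the empty word. Then $w$ has even length, so both ends of the segment lie on the same side of $e_h$, and $v$ is the reverse of $u$. Thus $w$ is empty, which is impossible since $h\,h$ is not reduced. So the word at level $i+1$ is found by reducing each $uwv$ separately.

Now let $k\,w\,l$ be the segment that starts along the given subword $k\,x\,y$. Write the reduced form of $wv$ as $w_1v_1$, where $w=w_1w_2$, $v=v_2v_1$, and $w_2$ cancels against $v_2$. We claim that at most one letter of $u$ cancels against $w_1v_1$. Otherwise $w_1v_1$ begins with $(k+\eps)(k-\eps)$ for some $\eps=\pm1$. If both letters belong to $w_1$, then $k\,x\,y$ is a hook. So $k-\eps$ is a letter of $v$. Hence $l$ is twisted and equals $k$ or $k-2\eps$.

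If $l=k$, then every letter of $w$ is $k\pm1$. By Lemma~\ref{chords}(1), $w$ has at least two letters, so $k\,x\,y$ is a hook.

If $l=k-2\eps$, then the letters of $v$ are $k-\eps$ and $k-3\eps$. Neither equals $k+\eps$, because $2m\geq6$. So $w_1$ is the single letter $x=k+\eps$, and $y$ is either $l$ or a letter of $v$. Again $k\,x\,y$ is a hook. This proves the claim.

Since $u$ has at least three letters, its first two survive and give a chord $[k-1,k+1]$ at level $i+1$. This chord lies in $H$ if the length of $u$ is odd, and in the other hemisphere if it is even. The two choices of $H$ therefore give chords in both hemispheres.
\end{proof}

\section{Climbing the plat}\label{climbing}

\begin{definition}
A loop is \emph{wound} at an even level if at that level it encircles at least one of $e_2,e_4,\dots,e_{2m-2}$.
\end{definition}

\begin{lemma}\label{spread}
Suppose $\gamma$ is wound at level $i$, and $i+q-1\leq j\leq n$. Then at level $j$ it encircles all lower edges with at most one exception. If $j$ is odd, the exception can only be $e_1$ or $e_{2m-1}$.
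\end{lemma}

\begin{proof}
A loop which encircles a lower edge $e_l$ has long chords ending on $e_{l-1}$ and $e_{l+1}$ in both hemispheres. By Lemma~\ref{row}, at the next level it encircles each of these two edges that differs from $e_0$.

Let $\gamma$ encircle $e_k$ at level $i$, with $k$ even and $2\leq k\leq 2m-2$. By induction, at level $j$ it encircles every lower edge $e_l$ with $1\leq l\leq 2m-1$ and $|l-k|\leq j-i$. If $j$ is even then $j-i\geq 2m-4$, and only $e_0$ is left out. If $j$ is odd then $j-i\geq 2m-5$, and $e_l$ can be left out only when $(k,l)$ is $(2,2m-1)$ or $(2m-2,1)$.
\end{proof}

\begin{lemma}\label{step}
Suppose $\gamma$ is wound at level $i$ and $\gamma'$ is disjoint from $\gamma$.
\begin{enumerate}
\item If $i+q-1\leq j\leq n$, then at level $j$ no chord of $\gamma'$ joins two lower edges.
\item If $i+q\leq n$, then $\gamma'$ is wound at level $i+q$.
\end{enumerate}
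\end{lemma}

\begin{proof}
(1) Such a chord is long, and by Lemma~\ref{spread} one of its ends is on an edge encircled by $\gamma$. This contradicts Lemma~\ref{chords}(2).

(2) Work at the odd level $i+q-1$, where the twisted letters are $2,4,\dots,2m-2$. By Lemma~\ref{spread}, after exchanging left and right if necessary, $\gamma$ encircles $e_1,e_3,\dots,e_{2m-3}$. So every chord of $\gamma'$ ending on one of these edges is short. By (1), no two odd letters of $\gamma'$ are adjacent.

The word of $\gamma'$ contains a twisted letter. Otherwise it contains $0\,x\,0$ with $x$ odd. The chord $[0,x]$ is short whether $x\leq 2m-3$ or $x=2m-1$, and this contradicts Lemma~\ref{chords}(1).

Let $k$ be the smallest twisted letter of $\gamma'$, and suppose $\gamma'$ has a hook $k\,x\,y$. Since $x$ is odd, $y$ is even, so $y=k-2\eps$ is twisted. By the choice of $k$ we have $y=k+2$ and $x=k-1$. But then $[k-1,k+2]$ is a long chord ending on an encircled edge. So there is no such hook, and Lemma~\ref{row} shows that $\gamma'$ encircles $e_k$ at level $i+q$.
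\end{proof}

\section{Loops that bound disks}\label{disks}

\begin{lemma}\label{wave}
A loop that bounds below has, at level $1$, a subword $x\,k\,l\,y$ in which $k$ and $l$ are even, and $x$ and $y$ are either both even or equal. A loop that bounds above has, at level $n$, a chord joining two lower edges.
\end{lemma}

\begin{proof}
Each bridge in $V$ cobounds a disk in $\Pi$ with an odd edge, and $\pi_1(V\ssm K)$ is free on generators dual to these disks. The class of a loop is spelled by its signed crossings with the odd edges. Suppose this class is trivial. If there are no such crossings, any four consecutive letters will do. Otherwise two successive crossings cancel. This gives a subword $j\,w\,j$, where $j$ is odd, $w$ consists of even letters, and $e_j$ is crossed in opposite directions. The length of $w$ is therefore even, and it is positive because the word is reduced. Take $j\,w\,j$ if this length is two, and four consecutive letters of $w$ otherwise.

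The same argument in $W$ gives a chord $[k,l]$ between two edges of level $n$ that carry no bridge. These are lower edges.
\end{proof}

\begin{lemma}\label{start}
If $n\geq2$, every loop that bounds below is wound at level $2$.
\end{lemma}

\begin{proof}
Take a subword $x\,k\,l\,y$ as in Lemma~\ref{wave}, and let $H$ be the hemisphere containing the long chord $[k,l]$. We show that Lemma~\ref{row} applies to $e_k$ or to $e_l$.

Suppose first that one of $k$ and $l$ is $0$, say $l=0$. Then $k$ is twisted. Reading backwards from $k$ gives a subword $k\,x\,x'$ whose chord $[x,x']$ lies in $H$. If this were a hook, then $x$ and $x'$ would lie in $\{1,\dots,2m-1\}$ on opposite sides of $k$, and $[x,x']$ would cross $[k,0]$. So Lemma~\ref{row} applies to $e_k$.

Now suppose $k$ and $l$ are both twisted. It is enough to show that $[x,k]$ or $[l,y]$ is long. If both are short, then $x$ and $y$ are odd, so $x=y$ and $\{k,l\}=\{x-1,x+1\}$. Thus both $[x,x-1]$ and $[x,x+1]$ occur in the hemisphere opposite to $H$. The loop crosses $e_x$, so it also has a chord in $H$ ending on $e_x$. This chord is short by Lemma~\ref{chords}(2), which contradicts Lemma~\ref{chords}(1).
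\end{proof}

\begin{corollary}\label{lower bound}
If there is a path of length $d\geq1$, then $n\leq dq$.
\end{corollary}

\begin{proof}
Let $\gamma_0,\dots,\gamma_d$ be the path and suppose $n\geq dq+1$. By Lemma~\ref{start} and Lemma~\ref{step}(2), the loop $\gamma_r$ is wound at level $2+rq$ for $0\leq r\leq d-1$. Apply Lemma~\ref{step}(1) to $\gamma_{d-1}$ and $\gamma_d$, with $i=2+(d-1)q$ and $j=n$. It shows that no chord of $\gamma_d$ joins two lower edges at level $n$, contrary to Lemma~\ref{wave}.
\end{proof}

\section{Splitting spheres}\label{split}

If a loop bounds both below and above, the two disks form a \emph{splitting sphere}, that is, a sphere in $S^3\ssm K$ with part of $K$ on each side. We show that there is no such sphere.

The union of $K$ and the boxes is connected, so it cuts $\Pi$ into disks, called \emph{regions}. For a box $X$, the link cuts the circle $\partial X\cap\Pi$ into a top arc, a bottom arc and two \emph{side arcs}. The regions along the side arcs are the \emph{side regions} of $X$. We need one fact about the diagram.

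\begin{itemize}
\item[$(*)$] \emph{A side region of $X$ meets $X$ in only one arc. If another box meets both side regions of $X$, it meets them only in its top and bottom arcs.}
\end{itemize}

\noindent Indeed, for a lower edge $e_l\neq e_0$ of level $i$, the gap at $e_l$ in row $i$ is closed off directly above and below by a box or a bridge, so its region determines $i$ and $l$. Hence the two side regions of a box are distinct and, since $m\geq3$, no two boxes have the same pair of side regions. Now color the regions as a checkerboard. At each box the sides receive one color and the top and bottom the other, and $(*)$ follows.

\begin{lemma}\label{not split}
The link $K$ has no splitting sphere. Hence $d(\Sigma)\geq1$.
\end{lemma}

\begin{proof}
In a box $X$ with $a$ half twists, an arc crossing the twisted edge sweeps out a disk $\Delta$ that separates the two strands. By the twisting rule, $\partial\Delta$ crosses the two side arcs alternately, $2|a|$ times in all. It crosses the top and bottom arcs once each, and these two crossings are separated by $|a|$ side crossings in either direction.

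Suppose there is a splitting sphere $S$. A box can be shrunk onto an arc which joins its strands and is dual to $\Delta$. So we may assume that $S$ meets each box in parallel copies of its disk $\Delta$, and is transverse to $\Pi$. Choose such an $S$ with the fewest disks in the boxes. There is at least one disk, because the union of $K$ and the boxes is connected. We may also assume that $S$ meets no region in a closed curve, since surgery along an innermost such curve gives two spheres, one of which still splits $K$.

We claim that \emph{no arc of $S$ in a region has both ends on the same side arc.} Otherwise an outermost such arc cuts off a disk $E$ from the region, and $E$ meets a box $X$ in an arc $\beta$. Since $\partial\Delta$ has a reduced word, $\beta$ is essential in its component of $\partial X\ssm(S\cup K)$. That component is an annulus or a twice punctured disk. In the first case, pushing $S$ across $E$ joins two parallel disks into one that can be pushed out of $X$, contrary to minimality. In the second case, $\beta$ and an arc of $S\cap\partial X$ form a meridian of $K$, which is homotopic across $E$ into $S$. This is impossible, as a meridian is nonzero in $H_1(S^3\ssm K)$. The claim follows.

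Form a graph in $S$ whose vertices are the disks in the boxes and whose edges are the arcs in the regions, and let $\Gamma$ be one of its components. By $(*)$, consecutive edge ends at a vertex lie in different regions, so no face of $\Gamma$ is a monogon. Call a face \emph{large} if it has at least three sides.

Consider two successive side crossings of a vertex in a box $X$. Suppose the one or two corners between them all belong to bigons. Then the two or three edges involved run in parallel to a vertex in some box $X'$, where their ends are again consecutive. The outer two edges lie in the two side regions of $X$. By the claim and $(*)$, we have $X'\neq X$, and these two edges end on the top and bottom arcs of $X'$. But those ends are separated by at least three others, a contradiction. Therefore every vertex has at least $2|a|\geq6$ corners in large faces.

Let $\Gamma$ have $v$ vertices, $b$ bigons and $f$ large faces, and let $c$ be the total number of corners of large faces. Then $v\leq c/6$, $f\leq c/3$, and $\Gamma$ has $b+c/2$ edges. Hence
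\[
2=\chi(S)=v-\Bigl(b+\frac c2\Bigr)+(b+f)\leq\frac c6-\frac c2+\frac c3=0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{not split} gives $d(\Sigma)\geq1$, so $d(\Sigma)\geq\lceil n/q\rceil$ by Corollary~\ref{lower bound}. Lemma~\ref{upper bound} is the reverse inequality, and $q=2(m-2)$.
\end{proof}

\end{document}
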